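\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\fM{\mathfrak M}
\def\fd{\mathfrak d}
\def\id{\mathrm{id}}
\def\CO{\mathrm{CO}}
\def\SO{\mathrm{SO}}
\def\pr{\mathrm{pr}}
\def\lra{\longrightarrow}
\def\lr#1{\langle#1\rangle}
\def\wt#1{\widetilde{#1}}

\begin{document}

\title{Anti-symplectic involutions on products of spheres:\\
rigidity and knotting of the fixed loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Reflecting each factor of $(S^2)^n$ gives an anti-symplectic involution which acts
by $-1$ on $H^2$ and fixes the Clifford torus.
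We determine how much of this picture is forced by the action on $H^2$.
If the spheres have equal areas, every anti-symplectic involution with this action
and with a fixed point has fixed locus homeomorphic to the $n$-torus, and with
the disk potential of the Clifford torus.
This was previously known for $n\le2$.
The proof combines the sign of the conjugation on moduli spaces of disks
with a maximum principle for the potential.
If one of the spheres is small, the rigidity fails:
the fixed locus can be a non-toral nilmanifold for $n\ge3$,
and a torus which is not even null-homotopic for $n\ge4$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

The fixed locus of an anti-symplectic involution is the symplectic counterpart of
the set of real points of an algebraic variety.
Such a locus is a Lagrangian submanifold and is called a \textsf{real Lagrangian}.
Real Lagrangians are more rigid than general ones; for example, they satisfy
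the Arnold-Givental inequality, now proved in full in~\cite{BSWX}.
The problem of describing the real Lagrangians of a given symplectic manifold
is well understood for many rational 4-manifolds \cite{Kim1,Kim2,Kim3,BKM,KhSh,DP}.
The model case is the monotone $S^2\times S^2$.
It contains infinitely many inequivalent monotone Lagrangian tori~\cite{Vi},
but Kim~\cite{Kim3} showed that every real one is Hamiltonian isotopic
to the Clifford torus.

Much less is known in higher dimensions, even for $(S^2)^n$.
The arguments of~\cite{Kim3} depend on foliations by $J$-holomorphic spheres,
which are special to dimension~4.
Smith theory controls the $\Z_2$-homology of a fixed locus, but determines neither
its fundamental group nor its odd torsion.
The Floer-theoretic recognition theorems for $\R\mathbb P^n$, such as those
of \cite{Da,KoSm}, need a minimal Maslov number which is large compared
to the dimension, while that of the Clifford torus is~2.
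Brendel~\cite{Br} showed that the Chekanov tori are not real, but this leaves open
which manifolds occur as fixed loci and whether a real torus can be knotted.

In this paper, we answer the first question up to homeomorphism
for the monotone $(S^2)^n$ and all involutions in the homological class of
the standard one. We also compute the disk potential of every real torus in
this manifold. For spheres of unequal areas, we show that both the topological type
and the knot type of the fixed locus can be non-standard.

Let $X=(S^2)^n$ with $n\ge2$.
We denote by $\omega_i$ the pullback to $X$ of the round area form of total area~1
on the $i$-th factor, by $x_i\in H^2(X;\Z)$ its class, and by
$A_1,\ldots,A_n\in H_2(X;\Z)$ the dual basis.
For $\mathbf a\in(\R^+)^n$, let
\[\omega_{\mathbf a}=a_1\omega_1+\ldots+a_n\omega_n .\]
This form is \textsf{monotone} if $a_1=\ldots=a_n$.
The \textsf{Clifford torus} $T^n\subset X$ is the product of the equators.
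The fixed locus of an involution $\phi$ is denoted by~$X^{\phi}$.

\begin{thm}\label{top_thm}
Let $\phi$ be an anti-symplectic involution on $X=(S^2)^n$ with a monotone
form~$\omega_{\mathbf a}$ such that $X^{\phi}\neq\emptyset$.
The following conditions are equivalent:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\phi^*=-\id$ on $H^2(X;\Z)$;
\item $\dim H^*(X^{\phi};\Z_2)=2^n$, i.e.~the Smith inequality is an equality;
\item some component of $X^{\phi}$ is homotopy equivalent to $T^n$;
\item $X^{\phi}$ is homeomorphic to $T^n$.
\end{enumerate}
\end{thm}

The content of this theorem is that (a) implies~(d).
Our proof passes through the counts of Maslov index~2 disks with boundary
on $L=X^{\phi}$.
These are recorded by the \textsf{disk potential} $W_L$, a Laurent polynomial
with exponents in $H_1(L;\Z)$ which depends on a spin structure on~$L$;
see Section~\ref{floer_subs}.
It is the standard invariant for telling monotone tori apart.

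There are also homotopical invariants.
If (a) holds, then $\omega_i|_L=d\lambda_i$ for some 1-form~$\lambda_i$.
We call
\[H_i(L)=[\lambda_i\wedge d\lambda_i]\in H^3(L;\R),\qquad i=1,\ldots,n,\]
the \textsf{Hopf classes} of~$L$.
They vanish if $L$ is null-homotopic in~$X$; see Section~\ref{topol_subs}.

\begin{thm}\label{pot_thm}
Let $\phi$ be as in Theorem~\ref{top_thm} and satisfy the conditions (a)-(d).
Put $L=X^{\phi}$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item For some spin structure on $L$ and some basis of $H_1(L;\Z)$,
\[W_L=z_1+z_1^{-1}+\ldots+z_n+z_n^{-1}.\]
\item No Hamiltonian diffeomorphism displaces $L$ from the Clifford torus.
\item The Hopf classes of $L$ vanish.
\end{enumerate}
\end{thm}

Thus, a monotone torus in $(S^2)^n$ which is distinguished from the Clifford torus
by its potential is never real.
For the Chekanov tori, non-reality is shown in \cite{Kim2,Br}.

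The next theorem shows that monotonicity cannot be dropped from either statement.
We denote by $N_e$ the oriented circle bundle over $T^2$ with Euler number~$e$.
It is not homotopy equivalent to $T^3$ if $e\neq0$.

\begin{thm}\label{exotic_thm}
Let $n\ge3$, $K\in\Z^+$, and $a_1,\ldots,a_{n-1}\in\R^+$.
If $a_n>0$ is sufficiently small, the following holds for every $k=1,\ldots,K$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item There is an anti-symplectic involution on $(X,\omega_{\mathbf a})$,
acting by $-\id$ on $H^2(X;\Z)$, with fixed locus diffeomorphic to
$N_{4k}\times T^{n-3}$.
\item If $n\ge4$, there is an anti-symplectic involution on $(X,\omega_{\mathbf a})$,
acting by $-\id$ on $H^2(X;\Z)$, with fixed locus $L_k$ diffeomorphic to $T^n$
such that $H_i(L_k)=0$ for $i<n$ and $H_n(L_k)$ is $4k$ times a primitive
integral class.
\end{enumerate}
The tori $L_k$ are not null-homotopic in $X$,
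and no homeomorphism of $X$ takes one of them to another.
\end{thm}

The Clifford torus is null-homotopic, as is every fiber of a toric moment map.
The real tori $L_k$ are therefore not equivalent to any of these, even topologically.

Two questions in the monotone case are not settled here.
For $n\ge3$, we do not prove that the torus in Theorem~\ref{pot_thm} is
Hamiltonian isotopic to the Clifford torus; for $n\ge4$,
we do not determine its smooth structure either.
We also do not treat the involutions that permute the classes $\pm x_i$ non-trivially.

Theorems~\ref{top_thm} and~\ref{pot_thm} are proved together.
The involution pairs off the Maslov index~2 disks, and
by the sign computations of \cite{Sol,FOOO,GZ} the two disks in each pair
are counted with the same sign.
The potential is thus real-valued on the unitary local systems.
Its maximum and minimum there are critical values, and so they are eigenvalues of
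the quantum multiplication by~$c_1(X)$.
After the disks are weighted by the classes of their doubles, this bound is strong enough
to force all nonzero counts to be~$\pm1$.
The boundaries of the disks then sweep out $L$ with degree~$\pm1$ in $n$ independent
directions, which is possible only for a homotopy torus.
The use of such families of loops to produce centralizers of finite index in $\pi_1(L)$
goes back to Fukaya~\cite{Fu}; see also~\cite{Da}.
In those results $L$ is assumed to be aspherical, while here asphericity is
a conclusion.

Section~\ref{prelim_sec} collects the results on Floer cohomology that we quote and
proves the topological lemmas.
In Section~\ref{equiv_sec}, we compute the $\Z_2$-cohomology ring of the fixed locus
and prove Theorem~\ref{exotic_thm}.
Section~\re{count_sec} determines the disk counts.
Theorems~\ref{top_thm} and~\ref{pot_thm} are deduced in Section~\ref{appl_sec}.

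\section{Preliminaries}
\label{prelim_sec}

We first state the standard facts about monotone Lagrangians used in this paper.
We then study manifolds swept out by loops and define the Hopf classes
in a form suitable for computations.

\subsection{Review of monotone Floer theory}
\label{floer_subs}

Throughout this subsection, $X=(S^2)^n$ carries a monotone form and
$L\subset X$ is a closed connected monotone Lagrangian with a spin structure.
Let $\mu\colon H_2(X,L;\Z)\lra\Z$ be the Maslov index and
$j\colon H_2(X;\Z)\lra H_2(X,L;\Z)$ be the natural homomorphism.

Suppose $\mu(\beta)=2$ and $J$ is a generic compatible almost complex structure.
Let $\wt\fM(\beta;J)$ be the space of $J$-holomorphic maps
$(D^2,S^1)\lra(X,L)$ in the class~$\beta$ and
\[\fM_1(\beta;J)=\wt\fM(\beta;J)\big/\mathrm{Aut}(D^2,1).\]
Since 2 is the least possible positive Maslov index and $c_1(X)$ is even,
no bubbling can occur.
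Thus, $\fM_1(\beta;J)$ is a closed $n$-manifold; it is oriented by the spin structure.
The degree $n_{\beta}\in\Z$ of the evaluation map $\fM_1(\beta;J)\lra L$
at $1\in S^1$ does not depend on~$J$ and vanishes for all but finitely
many~$\beta$; see \cite{Au,BC2,Sh}.
Changing the spin structure by $s\in H^1(L;\Z_2)$ multiplies $n_{\beta}$
by $(-1)^{\lr{s,\partial\beta}}$; see~\cite{Cho}.
All sums over $\beta$ below are taken over the classes with $\mu(\beta)=2$.
The disk potential is
\[W_L(z)=\sum_{\beta}n_{\beta}z^{\partial\beta}.\]

Let $\F$ be a field and $\chi\colon H_2(X,L;\Z)\lra\F^*$ be a homomorphism.
Weighting each holomorphic curve by the value of $\chi$ on its class gives
two unital $\F$-algebras.
They are the self-Floer cohomology $HF(L;\chi)$, which may be zero,
and the quantum cohomology
\begin{equation}\label{QH_e}
QH(X;\chi)=\F[x_1,\ldots,x_n]\big/\big(x_1^2-\chi(jA_1),\ldots,x_n^2-\chi(jA_n)\big).
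\end{equation}
We ignore the gradings.

\begin{prp}\label{floer_prp}
Let $L$, $\F$, and $\chi$ be as above.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item There is a unital algebra homomorphism $\CO\colon QH(X;\chi)\lra HF(L;\chi)$.
If $x\in H^2(X;\F)$ is the image of $\hat x\in H^2(X,L;\F)$, then
\[\CO(x)=\Big(\sum_{\beta}n_{\beta}\lr{\hat x,\beta}\chi(\beta)\Big)\cdot1.\]
\item If the algebra $H^*(L;\F)$ is generated by $H^1(L;\F)$ and
\[\sum_{\beta}n_{\beta}\lr{\alpha,\partial\beta}\chi(\beta)=0
\qquad\forall\,\alpha\in H^1(L;\F),\]
then $HF(L;\chi)\neq0$.
\end{enumerate}
\end{prp}

The map $\CO$ is the closed-open map, or equivalently the quantum module action
on the unit; see \cite{BC1,BC2,Sh}.
The formula in~(1) is the divisor relation underlying the
Auroux-Kontsevich-Seidel criterion; see \cite[Section~6]{Au},
\cite[Section~2]{Sh}, and~\cite{Sm}.
The sum in~(2) is the first differential of the Oh spectral sequence on~$H^1(L;\F)$.
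This spectral sequence is multiplicative and so degenerates under the stated
assumptions; see~\cite{Bu} and \cite[Section~3.3]{BC2}.

For $z\in\mathrm{Hom}(H_1(L;\Z),\C^*)$, we write $(L,z)$ for $L$ with
the corresponding rank~1 local system.
Its self-Floer cohomology is $HF(L;\chi)$ with $\chi(\beta)=z^{\partial\beta}$.

\begin{prp}[{\cite[Corollary~2.19]{Sh}}]\label{gen_prp}
Suppose the generalized $w$-eigenspace of the multiplication by $c_1(X)$ on
the untwisted quantum cohomology $QH(X;\C)$ is one-dimensional.
Then every $(L,z)$ with $W_L(z)=w$ and nonzero self-Floer cohomology
split-generates the $w$-summand of the monotone Fukaya category of~$X$.
In particular, the Floer cohomology between any two such objects is nonzero.
\end{prp}

\subsection{Topological observations}
\label{topol_subs}

Let $L$ be a closed connected oriented $n$-manifold with fundamental group~$\pi$
and universal cover~$\wt L$.

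\begin{dfn}
A \textsf{sweep} of $L$ is a continuous map $f\colon M\times S^1\lra L$,
where $M$ is a closed connected oriented $n$-manifold.
Its \textsf{degree} is the degree of $f(\cdot,1)\colon M\lra L$.
Its \textsf{loop} is the element $\gamma\in\pi$ represented by $f(m,\cdot)$
for a point $m\in M$ and a path from $f(m,1)$ to the base point.
Its \textsf{direction} is the image of $\gamma$ in $H_1(L;\Z)$.
\end{dfn}

\begin{lmm}\label{sweep_lmm}
Let $f$ be a sweep of $L$ of degree $d\neq0$ with loop~$\gamma$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The index of the centralizer of $\gamma$ in $\pi$ is finite and divides~$d$.
\item If $d\neq0$ in a field~$\F$, then $\gamma$ acts trivially on $H_*(\wt L;\F)$.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $e=f(\cdot,1)$ and $G=e_*\pi_1(M)\subset\pi$.
Since $\pi_1(M\times S^1)$ is a product, $G$ centralizes~$\gamma$.
The map $e$ lifts to $\wt L/G$.
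This cover is compact, as otherwise its top homology would vanish and $d$ would be~0.
Thus, $d=[\pi:G]\,d'$, where $d'$ is the degree of the lift. This proves~(1).

Let $\wt M\lra M$ be the pullback of the covering $\wt L\lra\wt L/G$.
It is connected, and the induced map $\wt e\colon\wt M\lra\wt L$
is proper of degree~$d'$.
By Poincar\'e duality with compact supports, $\wt e$ is surjective on
homology with $\F$-coefficients.
The map $f$, viewed as a homotopy from $e$ to itself,
lifts to a homotopy from $\wt e$ to $\gamma\circ\wt e$.
Thus, $\gamma_*\circ\wt e_*=\wt e_*$, which proves~(2).
\end{proof}

\begin{prp}\label{sweep_prp}
Let $\F$ be a field. Suppose $L$ has $n$ sweeps whose degrees are nonzero in~$\F$
and whose directions are linearly independent in $H_1(L;\Q)$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The space $\wt L$ is $\F$-acyclic, and $H^*(L;\Q)$ is an exterior algebra
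on $n$ generators of degree~1.
\item If such sweeps exist for every prime field~$\F$, then $L$ is homotopy
equivalent to~$T^n$.
\end{enumerate}
\end{prp}

\begin{proof}
(1) Let $\gamma_1,\ldots,\gamma_n$ be the loops of the sweeps.
By Lemma~\ref{sweep_lmm}(1), there exists $N\in\Z^+$ such that
$\gamma_1^N,\ldots,\gamma_n^N$ commute.
They generate a subgroup $C\cong\Z^n$ of $\pi$ which injects into $H_1(L;\Q)$.
By Lemma~\ref{sweep_lmm}(2), $C$ acts trivially on $H_*(\wt L;\F)$.
The Cartan-Leray spectral sequence therefore reads
\[E^2_{p,q}=\Lambda^p(\F^n)\otimes H_q(\wt L;\F)
\ \Longrightarrow\ H_{p+q}(\wt L/C;\F).\]
Let $q_0$ be the largest $q$ with $H_q(\wt L;\F)\neq0$.
The corner term $E^2_{n,q_0}$ survives, and so $H_{n+q_0}(\wt L/C;\F)\neq0$.
Since $\wt L/C$ is a connected $n$-manifold, it follows that $q_0=0$ and
that $\wt L/C$ is compact.
Thus, $\wt L$ is $\F$-acyclic and $C$ has finite index in~$\pi$.

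The assumption for $\F$ implies the assumption for~$\Q$.
So, $H^*(\wt L/C;\Q)=H^*(C;\Q)$ is an exterior algebra on $n$ generators of degree~1.
By transfer, $H^*(L;\Q)$ injects into this algebra.
The image contains the generators, because $b_1(L)\ge n$.

(2) By (1), $\wt L$ is $\Z$-acyclic and hence contractible.
Thus, $L$ is aspherical and $\pi$ is torsion-free.
The kernel of the epimorphism
$\pi\lra H_1(L;\Z)/\text{torsion}\cong\Z^n$ meets the finite-index subgroup $C$
trivially. It is therefore finite and so trivial.
\end{proof}

The sweeps that we obtain first are known to be independent only modulo~2.
The next lemma upgrades this to independence over~$\Q$.

\begin{lmm}\label{torsion_lmm}
Suppose $\dim H_2(L;\Z_2)=\binom n2$ and $L$ has $n$ sweeps of odd degrees
whose directions $v_1,\ldots,v_n$ reduce to a basis of $H_1(L;\Z_2)$.
Then $H_1(L;\Z)$ has no 2-torsion and $v_1,\ldots,v_n$ is a basis of $H_1(L;\Q)$.
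\end{lmm}

\begin{proof}
Let $H=H_1(L;\Z)$ and $Q=[\pi,\pi]/[\pi,[\pi,\pi]]$.
Since $H_2(L;\Z)$ surjects onto $H_2(\pi;\Z)$,
the five-term exact sequence of the extension $[\pi,\pi]\lra\pi\lra H$
gives an exact sequence
\begin{equation}\label{five_e}
H_2(L;\Z)\lra\Lambda^2H\lra Q\lra0,
\end{equation}
in which the second arrow is induced by the commutator.
Let $B_i\subset H$ be the image of the centralizer of the loop of the $i$-th sweep.
By Lemma~\ref{sweep_lmm}(1), $B_i$ has odd index and so surjects onto $H/2H$.
The elements $v_i\wedge b$ with $b\in B_i$ thus span
$\Lambda^2H\otimes\Z_2=\Lambda^2(H/2H)$.
They map to zero in~$Q$, and so $Q\otimes\Z_2=0$.
Tensoring~\eqref{five_e} with $\Z_2$, we find that
$\dim\big(H_2(L;\Z)\otimes\Z_2\big)\ge\binom n2$.
On the other hand,
\[\binom n2=\dim\big(H_2(L;\Z)\otimes\Z_2\big)+\dim\mathrm{Tor}(H,\Z_2)\]
by the Universal Coefficient Theorem.
Thus, $H$ has no 2-torsion and its rank is~$n$.
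The elements $v_i$ generate a subgroup of finite odd index.
\end{proof}

We now turn to the Hopf classes.
Let $\iota\colon Y\lra X=(S^2)^n$ be a smooth map which induces zero on~$H^2(X;\R)$.
Let $x\in H^2(X;\R)$ be a class with $x^2=0$.
Choose a closed form $\eta$ representing~$x$ and forms $\theta$ on~$X$ and
$\lambda$ on~$Y$ with $d\theta=\eta\wedge\eta$ and $d\lambda=\iota^*\eta$.
Define
\[h_{\iota}(x)=\big[\lambda\wedge d\lambda-\iota^*\theta\big]\in H^3(Y;\R).\]
This class does not depend on $\lambda$, because $d\lambda$ is exact,
or on $\theta$, because $H^3(X;\R)=0$.
If $\eta$ is replaced by $\eta+d\xi$, we can use
$\theta+2\xi\wedge\eta+\xi\wedge d\xi$ and $\lambda+\iota^*\xi$;
the representative then changes by $-d(\lambda\wedge\iota^*\xi)$.
Thus, $h_{\iota}(x)$ is well-defined and equals $h_{\iota}(-x)$.
It is natural with respect to maps into~$Y$ and self-maps of~$X$.
Applying the construction to $Y\times[0,1]$ shows that it depends only on
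the homotopy class of~$\iota$, so it is defined for continuous maps as well.
Since $\omega_i\wedge\omega_i=0$, the inclusion $\iota$ of $L$ into~$X$ satisfies
$h_{\iota}(x_i)=H_i(L)$.

The only classes in $H^2(X;\Z)$ with square zero are the multiples of
a single~$x_i$. Therefore,
\begin{equation}\label{perm_e}
\text{every homeomorphism of $X$ permutes the classes }\pm x_1,\ldots,\pm x_n .
\end{equation}
If a homeomorphism of $X$ takes $L$ to $L'$, it thus identifies the Hopf classes
of $L'$ with those of~$L$, up to order.

\section{Equivariant topology}
\label{equiv_sec}

The action of an involution on $H^2(X;\Z)$ by $-\id$ determines
the $\Z_2$-cohomology ring of its fixed locus.
We verify this first, and then give the examples showing that
this action does not determine the homotopy type.

\subsection{The fixed locus modulo 2}
\label{mod2_subs}

Let $\phi$ be a smooth involution on $X=(S^2)^n$ and $L=X^{\phi}$.
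If $c$ is a relative cycle representing $\beta\in H_2(X,L;\Z)$, then
$c-\phi_*c$ is a cycle in~$X$.
We call its class $\fd(\beta)\in H_2(X;\Z)$ the \textsf{double} of~$\beta$.
The \textsf{conjugate} $\bar\beta=-\phi_*\beta$ satisfies
\begin{equation}\label{double_e}
\fd(\bar\beta)=\fd(\beta),\qquad \partial\bar\beta=-\partial\beta,\qquad
\beta+\bar\beta=j\,\fd(\beta).
\end{equation}
The proof of the next statement is the usual localization argument from
the theory of conjugation spaces~\cite{HHP}.

\begin{prp}\label{mod2_prp}
Suppose $\phi^*=-\id$ on $H^2(X;\Z)$ and $L\neq\emptyset$.
There exist $\alpha_1,\ldots,\alpha_n\in H^1(L;\Z_2)$ such that
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $\alpha_i^2=0$ and the restriction of $x_i$ to $L$ vanishes modulo~2;
\item the square-free monomials in $\alpha_1,\ldots,\alpha_n$ form a basis
of $H^*(L;\Z_2)$;
\item $\lr{\alpha_i,\partial\beta}\equiv\lr{x_i,\fd(\beta)}\pmod2$
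for all $\beta\in H_2(X,L;\Z)$.
\end{enumerate}
In particular, $L$ is connected, orientable, and spin.
\end{prp}

\begin{proof}
Let $V_i\lra X$ be a Hermitian line bundle with $c_1(V_i)=x_i$.
Since $\phi^*x_i=-x_i$, there is an anti-linear isometry $\psi$ of $V_i$
covering~$\phi$.
Its square is the multiplication by a function $g\colon X\lra S^1$ with
$g\circ\phi=\bar g$.
At a fixed point $p$ of~$\phi$, we have $g(p)=1$.
Since $X$ is simply connected, $g=e^{\sqrt{-1}\,\vartheta}$ for a real function
$\vartheta$ with $\vartheta(p)=0$, and then $\vartheta\circ\phi=-\vartheta$.
It follows that $e^{-\sqrt{-1}\,\vartheta/2}\psi$ is an anti-linear involution on~$V_i$.
Let $V_i^{\R}\lra L$ be its fixed locus and $\alpha_i=w_1(V_i^{\R})$.
The Maslov index of the pair $(V_i,V_i^{\R})$ on $\beta$ is $\lr{x_i,\fd(\beta)}$,
and its parity is $\lr{\alpha_i,\partial\beta}$. This gives~(3).

Let $H^*_{\phi}(X)$ be the Borel equivariant cohomology with $\Z_2$-coefficients;
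it is a module over $\Z_2[u]$ with $\deg u=1$.
The equivariant second Stiefel-Whitney class $y_i\in H^2_{\phi}(X)$ of $V_i$
lifts $x_i$ modulo~2.
By the Leray-Hirsch theorem, the square-free monomials in the classes~$y_i$
form a $\Z_2[u]$-basis of $H^*_{\phi}(X)$.
The bundle $V_i|_L$ is the sum of two copies of~$V_i^{\R}$,
on which the involution acts by $1$ and~$-1$. Thus,
\begin{equation}\label{restr_e}
y_i|_L=\alpha_i(\alpha_i+u)\in H^*(L;\Z_2)[u].
\end{equation}
Since $x_i^2=0$, we have $y_i^2=m_0u^4+u^2\sum_km_ky_k$ for some $m_k\in\Z_2$.
By~\eqref{restr_e},
\[\alpha_i^4+u^2\alpha_i^2=m_0u^4+u^3\sum_km_k\alpha_k
+u^2\Big(\sum_km_k\alpha_k\Big)^2 .\]
The coefficients of $u^3$ give $\sum_km_k\alpha_k=0$, and
then the coefficients of $u^2$ give $\alpha_i^2=0$.
Setting $u=0$ in~\eqref{restr_e} completes the proof of~(1).

By the Borel localization theorem, the restriction
$H^*_{\phi}(X)\lra H^*(L;\Z_2)[u]$ becomes an isomorphism after $u$ is inverted.
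Since $y_i|_L=u\alpha_i$, this implies~(2) and the connectedness of~$L$.
By (1) and~(2), the total Steenrod square is the identity on $H^*(L;\Z_2)$.
By Wu's formula, $w_1(L)$ and $w_2(L)$ vanish.
\end{proof}

\subsection{Some examples}
\label{examples_subs}

Let $B=(S^2)^m$ and $\sigma\colon B\lra B$ be the product of the reflections
in the equators, so that $B^{\sigma}=T^m$.
We view $S^3$ as the group of unit quaternions and $S^2\subset S^3$
as the sphere of imaginary ones.
The latter is the fixed locus of the reflection $q\mapsto-\bar q$.

\begin{lmm}\label{equivmap_lmm}
For every based continuous map $w\colon S^m\lra S^2$, there is a smooth map
$g\colon B\lra S^3$ such that $g\circ\sigma=-\bar g$ and
$g|_{T^m}\colon T^m\lra S^2$ is homotopic to the composition of $w$ with
a map $T^m\lra S^m$ of degree $\pm2^{m-1}$.
\end{lmm}

\begin{proof}
Let $S^{p,q}$ be the one-point compactification of $\R^p\oplus\R^q$ with
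the involution $(y,y')\mapsto(y,-y')$.
The Hopf map from the unit sphere in $\C^2$ to $\C\mathbb P^1$ commutes with
the complex conjugations.
It is thus an equivariant map $S^{1,2}\lra S^{1,1}$,
and it restricts to a double cover on the fixed circles.
Smashing it with identity maps gives equivariant maps $S^{m,q}\lra S^{m,q-1}$
for $q\ge2$, of degree $\pm2$ on the fixed spheres.
Consider the composition
\[B=(S^{1,1})^m\lra S^{m,m}\lra\ldots\lra S^{m,1}=S^m\wedge S^{0,1}
\xrightarrow{\ w\wedge\id\ }S^{2,1}=S^3,\]
where the first arrow is the projection to the smash product.
This map is equivariant and has the required restriction to~$T^m$.
If $g'$ is a sufficiently close smooth approximation to it,
we can take $g$ to be the normalization of $g'-\overline{g'\circ\sigma}$.
\end{proof}

The symplectic form in the next proof is obtained by Thurston's
construction~\cite{Th}.

\begin{lmm}\label{coupling_lmm}
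Let $m=n-1$, $a_1,\ldots,a_m\in\R^+$, and $g\colon B\lra S^3$ be a smooth map
with $g\circ\sigma=-\bar g$. For all sufficiently small $a_n>0$,
\[L_g=\big\{(b,v)\in T^m\times S^2\colon v\perp g(b)\big\}\subset X\]
is isotopic to the fixed locus of an anti-symplectic involution on
$(X,\omega_{\mathbf a})$ acting by $-\id$ on $H^2(X;\Z)$.
\end{lmm}

\begin{proof}
Define
\[\Phi\colon B\times S^2\lra B\times S^2,\qquad
\Phi(b,v)=\big(\sigma(b),-g(b)\,v\,g(b)^{-1}\big).\]
Since $g(\sigma(b))g(b)=-1$, this map is an involution.
For $b\in T^m$, it acts on the fiber over~$b$ by the reflection in $g(b)^{\perp}$.
Thus, its fixed locus is~$L_g$.
The second component of $\Phi$ is an orientation-reversing isometry on each fiber,
and its restriction to $B\times\{v\}$ factors through~$S^3$.
It follows that $\Phi^*x_n=-x_n$; clearly, $\Phi^*x_i=-x_i$ for $i<n$.

Let $\omega_B=a_1\omega_1+\ldots+a_m\omega_m$. For $s\in[0,1]$, put
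\[\eta_s=(1-s)\omega_n+\frac s2\big(\omega_n-\Phi^*\omega_n\big),\qquad
\Omega_s=\omega_B+a_n\eta_s .\]
Each form $\eta_s$ is closed, represents~$x_n$, and agrees with $\omega_n$ on the fibers.
Therefore,
\[\Omega_s^n=n\,a_n\,\omega_B^{n-1}\wedge\omega_n+O(a_n^2)\]
uniformly in~$s$. For $a_n$ small, $\Omega_s$ is thus a path of
cohomologous symplectic forms with $\Omega_0=\omega_{\mathbf a}$ and
$\Phi^*\Omega_1=-\Omega_1$.
The claim now follows from Moser's theorem.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{exotic_thm}}]
By Lemma~\ref{coupling_lmm}, it is enough to find maps $g$ for which
$L_g$ has the stated properties. Only finitely many maps are involved,
so one bound on $a_n$ serves for all of them.

(1) Apply Lemma~\ref{equivmap_lmm} with $m=2$ and $w$ of degree~$k$, and
pull back the resulting map to $(S^2)^{n-1}$ by a projection.
The map $g|_{T^2}$ has degree $\pm2k$.
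The manifold $L_g$ is the product of $T^{n-3}$ with the unit circle bundle of
$(g|_{T^2})^*TS^2$, which has Euler number~$\pm4k$.

(2) Let $\mathrm{Ad}\colon S^3\lra\SO(3)$ be the double cover and
$\mathbf i,\mathbf j\in S^2$ be orthogonal.
Apply Lemma~\ref{equivmap_lmm} with $m=3$ and $w$ equal to the composition of
a degree~$k$ self-map of $S^3$ with the Hopf map $q\mapsto\mathrm{Ad}(q)\mathbf i$,
and pull back to $(S^2)^{n-1}$.
By the homotopy lifting property,
$g|_{T^{n-1}}=\mathrm{Ad}(\rho)\mathbf i$, where $\rho\colon T^{n-1}\lra S^3$ is
the composition of the projection to $T^3$ with a smooth map of degree~$\pm4k$.
Let $\SO(2)\subset\SO(3)$ be the stabilizer of~$\mathbf i$ and
\[R\colon T^{n-1}\times\SO(2)\lra\SO(3),\qquad R(b,r)=\mathrm{Ad}(\rho(b))\,r .\]
The map $(b,r)\mapsto(b,R(b,r)\mathbf j)$ is a diffeomorphism from
an $n$-torus onto~$L_g$.

For $i<n$, the form $\omega_i$ vanishes on $L_g$ and so $H_i(L_g)=0$.
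Let $\lambda$ be a primitive for the pullback of the unit area form by the map
$\SO(3)\lra S^2$, $P\mapsto P\mathbf j$, and let
$\nu=[\lambda\wedge d\lambda]\in H^3(\SO(3);\R)$.
Since the Hopf map has Hopf invariant $\pm1$, the class $\mathrm{Ad}^*\nu$
generates $H^3(S^3;\Z)$.
The pullback of $\nu$ by the multiplication on $\SO(3)$ is
$\nu\otimes1+1\otimes\nu$, and $\nu$ restricts to zero on~$\SO(2)$. Thus,
\[H_n(L_g)=R^*\nu=\rho^*\mathrm{Ad}^*\nu\]
is $4k$ times a primitive integral class.
The last sentence of the theorem follows from the homotopy invariance
of the Hopf classes and from~\eqref{perm_e}.
\end{proof}

\section{Counts of disks}
\label{count_sec}

In this section, $X=(S^2)^n$ carries a monotone form~$\omega$,
$\phi$ is an anti-symplectic involution acting by $-\id$ on $H^2(X;\Z)$,
and $L=X^{\phi}$ is nonempty.
By Proposition~\ref{mod2_prp}, $L$ is connected and spin; we fix a spin structure.
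Since
\[\mu(\beta)=\lr{c_1(X),\fd(\beta)}\qquad\text{and}\qquad
2\lr{\omega,\beta}=\lr{\omega,\fd(\beta)},\]
the Lagrangian $L$ is monotone.
For $A\in H_2(X;\Z)$ and $t=(t_1,\ldots,t_n)$, let
$t^A=\prod_it_i^{\lr{x_i,A}}$.
Since $c_1(X)=2(x_1+\ldots+x_n)$,
\begin{equation}\label{sum1_e}
\sum_{i=1}^n\lr{x_i,\fd(\beta)}=1\qquad\text{if}\quad\mu(\beta)=2.
\end{equation}
We will use the weights
\[\chi_{t,z}(\beta)=t^{\fd(\beta)}z^{\partial\beta},\]
where $z$ is a character of $H_1(L;\Z)$.
Since $\fd(jA_i)=2A_i$, the relations in~\eqref{QH_e} become $x_i^2=t_i^2$.

\subsection{Conjugation}
\label{conj_subs}

\begin{lmm}\label{sign_lmm}
If $\mu(\beta)=2$, then $\bar\beta\neq\beta$ and $n_{\bar\beta}=n_{\beta}$.
\end{lmm}

\begin{proof}
By \eqref{sum1_e} and Proposition~\ref{mod2_prp}(3),
$\lr{\alpha_i,\partial\beta}\neq0$ for some~$i$.
Since $\alpha_i^2=0$, the class $\alpha_i$ lifts to a homomorphism
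$H_1(L;\Z)\lra\Z_4$, which takes $\partial\beta$ to a generator.
Thus, $2\,\partial\beta\neq0$, and $\bar\beta\neq\beta$ by~\eqref{double_e}.

Let $\mathfrak c$ be the complex conjugation on $D^2$ and $\bar J=-\phi^*J$.
The map
\[\wt\fM(\beta;J)\lra\wt\fM(\bar\beta;\bar J),\qquad
f\mapsto\phi\circ f\circ\mathfrak c,\]
identifies the linearized Cauchy-Riemann operator at $f$ with the conjugate of
the operator at its image.
In particular, $\bar J$ is regular whenever $J$ is.
Since $\phi$ is the identity on~$L$, the spin structure provides the same
trivialization of $TL$ along the two boundary loops.
The sign of the conjugation with respect to such trivializations is
$(-1)^{\mu(\beta)/2}=-1$; this is the disk case of \cite[Proposition~4.1]{GZ},
proved earlier in \cite{Sol,FOOO}.
The group $\mathrm{Aut}(D^2,1)$ is the group of maps $\zeta\mapsto p\zeta+q$ of
the upper half-plane, with $p>0$ and $q\in\R$.
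The conjugation by $\mathfrak c$ acts on it by $(p,q)\mapsto(p,-q)$ and so reverses
its orientation.
The induced diffeomorphism $\fM_1(\beta;J)\lra\fM_1(\bar\beta;\bar J)$
is therefore orientation-preserving.
It commutes with the evaluation maps, whose degrees do not depend on
the almost complex structure.
\end{proof}

\subsection{Parity}
\label{parity_subs}

Since $\mathrm{Aut}(D^2,1)$ is contractible, the bundle
$\wt\fM(\beta;J)\lra\fM_1(\beta;J)$ has a section.
Each component $M$ of $\fM_1(\beta;J)$ thus gives a map
\begin{equation}\label{family_e}
F\colon\big(M\times D^2,M\times S^1\big)\lra(X,L).
\end{equation}
Its restriction to $M\times S^1$ is a sweep of $L$ with direction~$\partial\beta$.
The degrees of these sweeps add up to~$n_{\beta}$.

For $A\in H_2(X;\Z)$, let $r_A$ be the sum of the numbers $n_{\beta}$ over
the unordered pairs $\{\beta,\bar\beta\}$ with $\mu(\beta)=2$ and $\fd(\beta)=A$.
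This is well-defined by Lemma~\ref{sign_lmm}.

\begin{lmm}\label{parity_lmm}
The numbers $r_{A_1},\ldots,r_{A_n}$ are odd.
\end{lmm}

\begin{proof}
Let $\F=\Z_2(t_1,\ldots,t_n)$ be the field of rational functions and $\chi=\chi_{t,1}$.
The contributions of $\beta$ and $\bar\beta$ to the sum in
Proposition~\ref{floer_prp}(2) cancel.
Along with Proposition~\ref{mod2_prp}(2), this implies that $HF(L;\chi)\neq0$.

By Proposition~\ref{mod2_prp}(1), $x_i$ lifts to a class $\hat x_i\in H^2(X,L;\Z_2)$.
By~\eqref{double_e},
\[\lr{\hat x_i,\beta}+\lr{\hat x_i,\bar\beta}=\lr{x_i,\fd(\beta)}\in\Z_2 .\]
Proposition~\ref{floer_prp}(1) thus gives $\CO(x_i)=P_i\cdot1$, where
\[P_i=\sum_A\lr{x_i,A}\,r_A\,t^A\in\F .\]
Since $x_i^2=t_i^2$ and $HF(L;\chi)\neq0$, we have $P_i^2=t_i^2$.
As $\F$ has characteristic~2, it follows that $P_i=t_i$.
\end{proof}

\begin{crl}\label{rational_crl}
The group $H_1(L;\Z)$ has rank $n$ and no 2-torsion.
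The algebra $H^*(L;\C)$ is generated by $H^1(L;\C)$.
\end{crl}

\begin{proof}
By Lemma~\ref{parity_lmm}, for each $i$ there is a class $\beta_i$ with
$\fd(\beta_i)=A_i$ and $n_{\beta_i}$ odd.
Thus, $L$ has a sweep of odd degree with direction~$\partial\beta_i$.
By Proposition~\ref{mod2_prp}, these directions reduce to the basis of $H_1(L;\Z_2)$
dual to $\alpha_1,\ldots,\alpha_n$, and $\dim H_2(L;\Z_2)=\binom n2$.
The claims now follow from Lemma~\ref{torsion_lmm} and Proposition~\ref{sweep_prp}(1).
\end{proof}

\subsection{A maximum principle}
\label{max_subs}

Let $\Gamma=H_1(L;\Z)/\text{torsion}\cong\Z^n$.
By Corollary~\ref{rational_crl}, the classes $\alpha_i$ descend to~$\Gamma$.
We denote by $U=\mathrm{Hom}(\Gamma,S^1)$ the torus of unitary characters and define
\[W\colon(\R^+)^n\times U\lra\C,\qquad
W(t,z)=\sum_{\beta}n_{\beta}\,t^{\fd(\beta)}z^{\partial\beta}.\]

\begin{lmm}\label{max_lmm}
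The function $W$ is real-valued and satisfies $|W(t,z)|\le2(t_1+\ldots+t_n)$.
\end{lmm}

\begin{proof}
By Lemma~\ref{sign_lmm} and~\eqref{double_e}, the terms of $W$ indexed by $\beta$
and~$\bar\beta$ are complex conjugates. This gives the first claim.

Fix~$t$ and let $z\in U$ be a point at which the real function $W(t,\cdot)$ attains
its maximum or its minimum.
The derivative of $W(t,\cdot)$ at $z$ in the direction
$\alpha\in H^1(L;\R)=T_zU$ vanishes, and so
\[\sum_{\beta}n_{\beta}\lr{\alpha,\partial\beta}\chi_{t,z}(\beta)=0.\]
By linearity, this holds for all $\alpha\in H^1(L;\C)$.
Corollary~\ref{rational_crl} and Proposition~\ref{floer_prp}(2) then imply that
$HF(L;\chi_{t,z})\neq0$.
Proposition~\ref{floer_prp}(1) with $\hat x=\mu/2$ gives
\[\CO(c_1(X))=W(t,z)\cdot1.\]
Every polynomial which annihilates $c_1(X)$ in $QH(X;\chi_{t,z})$
therefore vanishes at $W(t,z)$.
Since $c_1(X)=2\sum_ix_i$ and $x_i^2=t_i^2$, we conclude that
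$W(t,z)=2(\pm t_1\pm\ldots\pm t_n)$ for some choice of the signs.
\end{proof}

\begin{prp}\label{count_prp}
There exist $\epsilon_1,\ldots,\epsilon_n\in\{\pm1\}$ and linearly independent
$v_1,\ldots,v_n\in\Gamma$ such that
\[W(t,z)=\sum_{i=1}^n\epsilon_i\,t_i\big(z^{v_i}+z^{-v_i}\big).\]
\end{prp}

\begin{proof}
By Lemma~\ref{max_lmm}, the Laurent polynomial $W$ stays bounded as
any one of the variables $t_i$ tends to~0 with all other variables fixed.
Thus, it contains no negative powers of~$t_i$.
By~\eqref{sum1_e}, it is homogeneous of degree~1 in~$t$.
It follows that
\[W(t,z)=\sum_{i=1}^nt_iW_i(z),\qquad\text{where}\quad
W_i(z)=\sum_{\fd(\beta)=A_i}n_{\beta}z^{\partial\beta}
=\sum_{v\in\Gamma}c_{i,v}z^v\]
for some $c_{i,v}\in\Z$.
Letting $t_k\lra0$ for all $k\neq i$ in Lemma~\ref{max_lmm}, we find that
$|W_i|\le2$ on~$U$. By Parseval's identity,
\begin{equation}\label{parseval_e}
\sum_{v\in\Gamma}c_{i,v}^2\le4.
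\end{equation}
By Proposition~\ref{mod2_prp}(3),
\begin{equation}\label{dual_e}
\lr{\alpha_k,v}=\delta_{ik}\qquad\text{if}\quad c_{i,v}\neq0;
\end{equation}
in particular, $c_{i,0}=0$.
By Lemma~\ref{sign_lmm}, $c_{i,-v}=c_{i,v}$.
Along with~\eqref{parseval_e}, this implies that every nonzero $c_{i,v}$ is $\pm1$
and that at most two pairs $\{v,-v\}$ appear in~$W_i$.
The sum of the numbers $c_{i,v}$ over these pairs is~$r_{A_i}$,
which is odd by Lemma~\ref{parity_lmm}.
Thus, exactly one pair $\{v_i,-v_i\}$ appears.
By~\eqref{dual_e}, the vectors $v_1,\ldots,v_n$ are independent in $\Gamma/2\Gamma$
and hence in~$\Gamma$.
\end{proof}

\section{Applications}
\label{appl_sec}

We now deduce the two rigidity theorems from Proposition~\ref{count_prp}.

\subsection{The topology of the fixed locus}

\begin{proof}[{\bf Proof of Theorem~\ref{top_thm}}]
Suppose (a) holds and let $L=X^{\phi}$.
For each~$i$, consider the sweeps~\eqref{family_e} arising from all classes $\beta$
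with $\fd(\beta)=A_i$ and $\partial\beta=v_i$ in~$\Gamma$.
By Proposition~\ref{count_prp}, their degrees add up to $\epsilon_i=\pm1$.
For every prime field~$\F$, one of these degrees is thus nonzero in~$\F$.
By Proposition~\ref{sweep_prp}(2), $L$ is homotopy equivalent to~$T^n$.
A closed manifold homotopy equivalent to $T^n$ is homeomorphic to~$T^n$.
This is classical for $n=2$; it follows from the Poincar\'e conjecture
and~\cite{Wa} for $n=3$, and is proved in \cite[Section~11.5]{FQ} for $n=4$
and in \cite{HW} for $n\ge5$.
This gives~(d).

It is immediate that (d) implies~(c).
By the Smith inequality, $\dim H^*(X^{\phi};\Z_2)\le2^n$, and so (c) implies~(b).
If the Smith inequality is an equality, then $\phi$ acts trivially on $H^*(X;\Z_2)$;
see \cite[Section~VII.1]{Bre}.
By~\eqref{perm_e}, $\phi^*x_i=\pm x_i$ for every~$i$.
Since $\phi^*\omega_{\mathbf a}=-\omega_{\mathbf a}$, all of these signs are negative.
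Thus, (b) implies~(a).
\end{proof}

\subsection{Comparison with the Clifford torus}

\begin{proof}[{\bf Proof of Theorem~\ref{pot_thm}}]
(1) By Theorem~\ref{top_thm}, $\Gamma=H_1(L;\Z)$.
We change the spin structure by the sum of the classes $\alpha_i$ with
$\epsilon_i=-1$. By Proposition~\ref{count_prp} and~\eqref{dual_e}, we then have
\[W_L(z)=\sum_{i=1}^n\big(z^{v_i}+z^{-v_i}\big).\]
It remains to show that $v_1,\ldots,v_n$ generate~$\Gamma$.
If they do not, there is a character $z\neq1$ of $\Gamma$ with $z^{v_i}=1$ for all~$i$.
Both $1$ and $z$ are critical points of $W_L$ with the critical value~$2n$.
By Proposition~\ref{floer_prp}(2), the self-Floer cohomologies of $(L,1)$ and $(L,z)$
are nonzero.
By~\eqref{QH_e}, $2n$ is a simple eigenvalue of the multiplication by $c_1(X)$
on $QH(X;\C)$.
By Proposition~\ref{gen_prp}, the Floer cohomology between $(L,1)$ and $(L,z)$
is nonzero as well.
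However, it is the limit of the Oh spectral sequence starting with the cohomology
of $L$ with coefficients in the local system~$z$.
This cohomology vanishes, because $L$ is a homotopy torus and $z\neq1$.
This contradiction proves the claim.

(2) The Clifford torus is the fixed locus of the standard involution,
and so (1) applies to it too.
With the spin structures provided by~(1), the objects $(L,1)$ and $(T^n,1)$ both satisfy
the assumptions of Proposition~\ref{gen_prp} with $w=2n$.
The Floer cohomology between them is thus nonzero.

(3) Let $\iota\colon L\lra X$ be the inclusion and $h=H_k(L)$.
For each~$i$, choose a map $F$ as in~\eqref{family_e} so that the sweep
$f=F|_{M\times S^1}$ has direction $v_i$ and $e=f(\cdot,1)$ has nonzero degree.
Let $\pr\colon M\times S^1\lra M$ be the projection.
Since $\iota\circ f$ extends over $M\times D^2$, it is homotopic to
$\iota\circ e\circ\pr$.
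By the naturality and homotopy invariance of the Hopf classes,
\begin{equation}\label{hopf_e}
f^*h=\pr^*e^*h .
\end{equation}
Let $\tau\in H^1(M\times S^1;\R)$ be the pullback of the positive generator
of $H^1(S^1;\Z)$. For every $\alpha\in H^1(L;\R)$,
\[f^*\alpha=\pr^*e^*\alpha+\lr{\alpha,v_i}\tau .\]
Since $H^*(L;\R)$ is the exterior algebra on $H^1(L;\R)$, it follows that
\[f^*h=\pr^*e^*h+\tau\cup\pr^*e^*\big(v_i\lrcorner\,h\big),\]
where $\lrcorner$ denotes the contraction.
The homomorphism $e^*$ is injective on real cohomology,
and so \eqref{hopf_e} gives $v_i\lrcorner\,h=0$.
Since this holds for every element of the basis $v_1,\ldots,v_n$,
the class $h$ vanishes.
\end{proof}

\end{document}
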